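\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defn*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pvar}{p\textup{-var}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of existence for Young differential inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bailleul, Brault and Coutin proved that the Young differential inclusion
$$
dz_t\in F(z_t)\,dx_t
$$
has a solution when $x$ is $\alpha$-H\"older and $F$ is a bounded $\gamma$-H\"older map with compact, possibly nonconvex, values, provided $\alpha(1+\gamma)>1$. We give a short and elementary proof. The velocity is written as a series of dyadic step paths, whose terms are the displacements in a chain of nearest-point projections. Estimating this series term by term gives the integral, a global a priori bound, compactness and the $p$-variation bound. The proof uses neither Young's inequality nor the sewing lemma, it works on the whole time interval at once, and it does not need $F$ to be bounded. The selection theorem of the same authors follows in a few lines.
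\end{abstract}

\maketitle

\section{Introduction}
\label{SectionIntro}

\subsection{Setting}

A differential inclusion $\dot z_t\in F(z_t)$ prescribes a set of admissible velocities at each point. When these sets are not convex, a weak limit of admissible velocities need not be admissible, so an existence proof by approximation has to make the velocities converge strongly. Filippov \cite{Filippov} proved existence for continuous $F$ without convexity; see Chapter 2 of Aubin and Cellina's book \cite{AubinCellina} for an account.

A second difficulty appears when $dt$ is replaced by the increment $dx_t$ of a H\"older path, such as a sample path of fractional Brownian motion. The velocity must now be regular enough to be integrated against $x$. Yet a H\"older set-valued map may have no continuous selection, by an example of Chistyakov and Galkin \cite[Proposition 8.2]{ChistyakovGalkin}. For convex values one can work with set-valued Young integrals, introduced by Michta and Motyl \cite{MichtaMotyl} and by Coutin, Marie and Raynaud de Fitte \cite{CMR}. The nonconvex case was solved by Bailleul, Brault and Coutin \cite{BBC}, who used discontinuous velocities of finite $p$-variation. Benichou \cite{Benichou} has since removed their boundedness assumption on $F$. He also constructs solutions that depend measurably on the data, by means of a Skorokhod-type distance adapted to Young integration.

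The purpose of this note is to give a short proof of the existence theorem of \cite{BBC}, from first principles.

\subsection{Young differential inclusions}

The definitions of the $p$-variation seminorm $\|\cdot\|_{\pvar}$ and of the integral $\int v\,dx$ are the usual ones; they are written out in Appendix \ref{SectionAppendix}.

\medskip

\noindent\emph{Notations.}
\begin{itemize}
\item The increments of a path $x$ are $x_{s,t}:=x_t-x_s$. Its uniform norm is $\|x\|_\infty$ and its $\alpha$-H\"older seminorm is $\|x\|_\alpha$.

\item The space $E:=L(\R^\ell,\R^d)$ carries the operator norm.

\item All set-valued maps have \emph{nonempty closed values}. For such a map $F$, we let $\|F\|_\gamma$ be the least constant such that
\begin{equation}
\label{EqHolder}
\dist\big(b,F(y')\big)\leq \|F\|_\gamma\,|y-y'|^\gamma\qquad\text{for all $y,y'$ and all $b\in F(y)$}.
\end{equation}
We call $F$ $\gamma$-H\"older if $\|F\|_\gamma<\infty$. This is H\"older continuity for the Hausdorff distance.
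\end{itemize}

The following notion of solution is that of \cite{BBC}.

\begin{defn*}
Let $x:[0,T]\to\R^\ell$ be $\alpha$-H\"older, and let $F$ be a set-valued map from $\R^d$ to $E$. A pair of paths $(z,v):[0,T]\to\R^d\times E$ solves the Young differential inclusion
\begin{equation}
\label{EqYDI}
dz_t\in F(z_t)\,dx_t,\qquad z_0=\xi,
\end{equation}
if $\|v\|_{\pvar}<\infty$ for some $p\geq1$ with $\alpha+\frac1p>1$, and
$$
z_t=\xi+\int_0^t v\,dx,\qquad v_t\in F(z_t),\qquad\text{for every } t\in[0,T].
$$
\end{defn*}

\begin{thm}
\label{ThmMain}
Let $\alpha\in\big(\frac12,1\big]$, $\gamma\in\big(\frac1\alpha-1,1\big)$ and $T>0$. Let $x:[0,T]\to\R^\ell$ be $\alpha$-H\"older, and let $F$ be a $\gamma$-H\"older set-valued map from $\R^d$ to $E$. For every $\xi\in\R^d$ and $a\in F(\xi)$, the inclusion \eqref{EqYDI} has a solution $(z,v)$ on $[0,T]$ with $v_0=a$. The path $z$ is $\alpha$-H\"older, and $v$ has finite $p$-variation for all $p>\frac1{\alpha\gamma}$.
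\end{thm}

This contains Theorem 1.1 of \cite{BBC}, in which $F$ is also assumed to be bounded and compact-valued. That boundedness is unnecessary was first shown in \cite{Benichou}. Our contribution is the proof.

We keep the Euler scheme of \cite{BBC}, in which the velocity at a dyadic time is chosen close to the velocity at its dyadic ancestor, in the spirit of Filippov's construction. We replace its analysis. In \cite[Section 2]{BBC}, a discrete sewing formula and a descending induction over scales bound the approximate solutions on a small time interval, with an auxiliary H\"older exponent. Oscillation bounds for the velocities follow, and are turned into a $p$-variation bound by sorting the intervals of an arbitrary partition. The limit is then taken with an Ascoli theorem for discontinuous functions, an interpolation inequality and the continuity of the Young integral. Finally, the local solutions are concatenated.

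These steps can be dropped if one decomposes the velocity \emph{by scales}, and takes the components as the unknowns. The component at scale $2^{-n}$ is a step path with $2^n$ steps and size at most
$$
\|F\|_\gamma\,\|z\|_\alpha^\gamma\,2^{-n\alpha\gamma}.
$$
Integrating such a path against $x$ costs a factor $2^{n(1-\alpha)}$, and taking its $p$-variation costs a factor $2^{n/p}$. Both lead to geometric series. The first gives $\|z\|_\alpha\leq A+B\|z\|_\alpha^\gamma$, which is a global bound because $\gamma<1$. Each component lies in a finite-dimensional space, so the Bolzano--Weierstrass theorem supplies the limit.

The tools involved are classical. Chains of nearest points along nested partitions are a standard way of building selections; see \cite[Section 3]{IDKO} for a recent instance. Integration scale by scale underlies the constructions of the Young integral by Ciesielski, Kerkyacharian and Roynette \cite{CKR} and by Gubinelli, Imkeller and Perkowski \cite{GIP}. Summing $p$-variation norms over scales is the idea behind the embedding of the Besov space $B^{1/p}_{p,1}$ into the paths of finite $p$-variation \cite{BerghPeetre}. No result from these works is needed below.

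\subsection{A selection result}

Applied to a set-valued path that is given in advance, the same series yields Theorem 1.2 of \cite{BBC}, without any extraction of subsequences.

\begin{thm}
\label{ThmSelection}
Let $\gamma\in(0,1]$, let $G$ be a $\gamma$-H\"older set-valued map from $[0,1]$ to $\R^d$, and let $a\in G(0)$. There is a path $f$ with $f_0=a$ and $f_t\in G(t)$ for all $t\in[0,1]$, such that
$$
\|f\|_{\pvar}\leq\frac{2\,\|G\|_\gamma}{1-2^{1/p-\gamma}}\qquad\text{for every } p>\frac1\gamma.
$$
\end{thm}

We prove Theorem \ref{ThmMain} in Section \ref{SectionProof} and Theorem \ref{ThmSelection} in Section \ref{SectionSelection}. The results of \cite{BBC} on rough equations with a set-valued drift rest on different arguments, and we do not revisit them.

\section{Young differential inclusions}
\label{SectionProof}

Let the data of Theorem \ref{ThmMain} be fixed. After a linear change of time we may assume that $T=1$. The assumptions on the exponents say that
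$$
\gamma<1\qquad\text{and}\qquad\theta:=\alpha+\alpha\gamma-1>0.
$$
We construct approximate solutions in Section \ref{SubsectionConstruction}, bound them in Section \ref{SubsectionBound}, and pass to the limit in Section \ref{SubsectionExistence}.

\subsection{Construction of the approximate solutions}
\label{SubsectionConstruction}

For $t\in[0,1]$ and an integer $n\geq-1$, set $[t]_n:=2^{-n}\lfloor2^nt\rfloor$; in particular $[t]_{-1}=0$. For $n\geq 0$, the step paths at scale $2^{-n}$ form the finite-dimensional space
$$
\cS_n:=\big\{w:[0,1]\to E\;;\;w_t=w_{[t]_n}\text{ for all }t\big\}.
$$

For each $b\in E$ and each nonempty closed set $A\subset E$, fix a point $P(b,A)$ of $A$ nearest to $b$. Given a set-valued map $G$ from $[0,1]$ to $E$ with $a\in G(0)$, define paths $U^n(G)$ by
\begin{equation}
\label{EqChain}
U^{-1}_t(G):=a,\qquad U^n_t(G):=P\Big(U^{n-1}_t(G),\,G\big([t]_n\big)\Big)\quad(n\geq0).
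\end{equation}
In words, we project $a$ successively on the sets $G([t]_0),\dots,G([t]_n)$. The times involved are at most $t$, and they do not change if $t$ is replaced by $[t]_n$. Hence $U^n_t(G)$ depends only on the restriction of $G$ to $[0,t]$, and both $U^n(G)$ and $U^{n-1}(G)$ belong to $\cS_n$. Since $U^{n-1}_t(G)\in G([t]_{n-1})$ and $0\leq[t]_n-[t]_{n-1}\leq2^{-n}$, we have
\begin{equation}
\label{EqDisplacement}
\big\|U^n(G)-U^{n-1}(G)\big\|_\infty\leq\|G\|_\beta\,2^{-n\beta}\qquad(n\geq0)
\end{equation}
whenever $G$ is $\beta$-H\"older.

For $m\geq0$, the approximate solution $(z^m,v^m)$ is defined by
\begin{equation}
\label{EqScheme}
z^m_t=\xi+\int_0^tv^m\,dx,\qquad v^m=U^m(F\circ z^m).
\end{equation}
This is an explicit recursion, started from $z^m_0=\xi$. If $z^m$ is known on $[0,r]$, where $r=i2^{-m}<1$, then $v^m_r=U^m_r(F\circ z^m)$ is known too, and we set $z^m_t:=z^m_r+v^m_r\,x_{r,t}$ for $r\leq t\leq r+2^{-m}$. As $v^m$ is constant on $[r,r+2^{-m})$, the resulting pair satisfies \eqref{EqScheme}.

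Define the components of the velocity by
$$
w^{m,n}:=U^n(F\circ z^m)-U^{n-1}(F\circ z^m)\quad(0\leq n\leq m),\qquad w^{m,n}:=0\quad(n>m).
$$
Then $w^{m,n}\in\cS_n$, and
\begin{equation}
\label{EqDecomposition}
v^m=a+\sum_{n\geq0}w^{m,n},\qquad v^m_0=a,\qquad v^m_t\in F\big(z^m_{[t]_m}\big)\quad\text{for all }t\in[0,1].
\end{equation}

\subsection{A uniform bound on the whole time interval}
\label{SubsectionBound}

\begin{prop}
\label{PropBound}
There are finite constants $R$ and $K$ such that, for all $m,n\geq0$,
$$
\|z^m\|_\alpha\leq R\qquad\text{and}\qquad\|w^{m,n}\|_\infty\leq K\,2^{-n\alpha\gamma}.
$$
\end{prop}

Both this bound and the passage to the limit rest on one lemma about step paths.

\begin{lem}
\label{LemSeries}
Let $u=\sum_{n\geq0}w^n$, where $w^n\in\cS_n$ and $\sum_n\|w^n\|_\infty<\infty$.
\begin{itemize}
\item[\textup{(a)}] For every $p\geq1$, one has $\|u\|_{\pvar}\leq2\sum_n2^{n/p}\|w^n\|_\infty$.

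\item[\textup{(b)}] If $N:=\sum_n2^{n(1-\alpha)}\|w^n\|_\infty$ is finite, then $\int_s^tu\,dx$ exists for all $0\leq s\leq t\leq1$, and
$$
\Big|\int_s^tu\,dx\Big|\leq N\,\|x\|_\alpha\,(t-s)^\alpha.
$$
\end{itemize}
\end{lem}

\begin{proof}
(a) Along any partition, $w^n$ has at most $2^n$ nonzero increments, each of norm at most $2\|w^n\|_\infty$. So $\|w^n\|_{\pvar}\leq2\cdot2^{n/p}\|w^n\|_\infty$, and the triangle inequality gives the claim.

(b) Consider a Riemann sum $\sum_iw^n_{s_i}x_{s_i,s_{i+1}}$ over a partition of $[s,t]$, and group its terms according to the value of $[s_i]_n$. Since $s_i<1$, there are $k\leq2^n$ groups. They cover consecutive intervals, whose lengths $h_1,\dots,h_k$ add up to $t-s$. Within a group $w^n_{s_i}$ is constant, so the increments of $x$ telescope. By concavity of $h\mapsto h^\alpha$,
\begin{equation}
\label{EqRiemann}
\Big|\sum_iw^n_{s_i}x_{s_i,s_{i+1}}\Big|\leq\|w^n\|_\infty\|x\|_\alpha\sum_{j=1}^kh_j^\alpha\leq2^{n(1-\alpha)}\|w^n\|_\infty\|x\|_\alpha\,(t-s)^\alpha.
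\end{equation}
For each $n$, these Riemann sums converge as the mesh tends to zero, because $w^n$ is a step path and $x$ is continuous (see Appendix \ref{SectionAppendix}). The bound \eqref{EqRiemann} is independent of the partition and summable in $n$. By dominated convergence for series, the Riemann sums of $u$ converge, and their limit satisfies the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropBound}]
The number $H:=\|z^m\|_\alpha$ is finite, by Lemma \ref{LemSeries}(b) applied to the single step path $v^m$. Since $\|F\circ z^m\|_{\alpha\gamma}\leq\|F\|_\gamma H^\gamma$, inequality \eqref{EqDisplacement} gives
$$
\|w^{m,n}\|_\infty\leq\|F\|_\gamma\,H^\gamma\,2^{-n\alpha\gamma}.
$$
Applying Lemma \ref{LemSeries}(b) to $v^m-a=\sum_nw^{m,n}$, we get
$$
H\leq A+BH^\gamma,\qquad\text{where}\quad A:=|a|\,\|x\|_\alpha,\quad B:=\|F\|_\gamma\|x\|_\alpha\sum_{n\geq0}2^{-n\theta}.
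$$
So $H\leq2A$ or $H\leq2BH^\gamma$. As $\gamma<1$, we may take $R:=\max\big\{2A,(2B)^{1/(1-\gamma)}\big\}$ and $K:=\|F\|_\gamma R^\gamma$.
\end{proof}

\subsection{Global existence of solutions}
\label{SubsectionExistence}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
For each $n$, the sequence $(w^{m,n})_{m\geq0}$ is bounded in the finite-dimensional space $\cS_n$. Along a diagonal subsequence, to which $m$ is restricted from now on, we therefore have
$$
w^{m,n}\longrightarrow w^n\in\cS_n,\qquad\|w^n\|_\infty\leq K\,2^{-n\alpha\gamma},\qquad\text{for every }n\geq0.
$$
Set
$$
v:=a+\sum_{n\geq0}w^n,\qquad z_t:=\xi+\int_0^tv\,dx.
$$
By Lemma \ref{LemSeries}, the path $z$ is well defined and $\alpha$-H\"older, and $v$ has finite $p$-variation for all $p>\frac1{\alpha\gamma}$. Since $\alpha+\alpha\gamma>1$, some of these $p$ satisfy $\alpha+\frac1p>1$.

To check the inclusion, put
$$
\varepsilon_m:=\sum_{n\geq0}2^{n(1-\alpha)}\,\|w^{m,n}-w^n\|_\infty.
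$$
The $n$-th term tends to zero as $m\to\infty$ and is at most $2K2^{-n\theta}$, so $\varepsilon_m\to0$. We have $\|v^m-v\|_\infty\leq\varepsilon_m$, and Lemma \ref{LemSeries}(b) applied to $v^m-v$ gives $\|z^m-z\|_\infty\leq\|x\|_\alpha\,\varepsilon_m$. In particular $v_0=a$. For every $t\in[0,1]$, it follows from \eqref{EqDecomposition} and \eqref{EqHolder} that
\begin{align*}
\dist\big(v_t,F(z_t)\big)&\leq|v_t-v^m_t|+\|F\|_\gamma\,\big|z^m_{[t]_m}-z_t\big|^\gamma\\
&\leq\varepsilon_m+\|F\|_\gamma\big(R\,2^{-m\alpha}+\|x\|_\alpha\,\varepsilon_m\big)^\gamma\longrightarrow0.
\end{align*}
The set $F(z_t)$ is closed, so it contains $v_t$.
\end{proof}

\section{A selection result}
\label{SectionSelection}

\begin{proof}[Proof of Theorem \ref{ThmSelection}]
Use the chain \eqref{EqChain} with $E=\R^d$. By \eqref{EqDisplacement}, the paths $U^n(G)$ converge uniformly to
$$
f:=a+\sum_{n\geq0}\big(U^n(G)-U^{n-1}(G)\big),
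$$
and Lemma \ref{LemSeries}(a) gives $\|f\|_{\pvar}\leq2\|G\|_\gamma\sum_{n\geq0}2^{n(1/p-\gamma)}$, which is the stated bound. For every $n$ we have $U^n_0(G)=a$ and $\dist\big(U^n_t(G),G(t)\big)\leq\|G\|_\gamma2^{-n\gamma}$. Hence $f_0=a$ and $f_t\in G(t)$ for all $t$.
\end{proof}

\appendix

\section{Basics on Young integrals}
\label{SectionAppendix}

For $p\geq1$, the $p$-variation seminorm of a path $v$ on $[0,T]$ is
$$
\|v\|_{\pvar}:=\sup\Big(\sum_i|v_{s_i,s_{i+1}}|^p\Big)^{1/p},
$$
the supremum being taken over all finite partitions of $[0,T]$. For paths $v:[0,T]\to E$ and $x:[0,T]\to\R^\ell$, one sets
$$
\int_s^tv\,dx:=\lim\sum_{i=0}^{k-1}v_{s_i}\,x_{s_i,s_{i+1}},
$$
provided the limit exists as the mesh of the partition $s=s_0<\dots<s_k=t$ tends to zero. This is the integral used in \cite{BBC}. Young's theorem \cite{Young} says that it exists when $x$ is $\alpha$-H\"older and $\|v\|_{\pvar}<\infty$ with $\alpha+\frac1p>1$. We have not used that theorem, since Lemma \ref{LemSeries} proves convergence for all the integrands that occur here.

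It is immediate from the definition that the integral is linear in $v$, additive over adjacent intervals, and equal to $v_s\,x_{s,t}$ when $v$ is constant on $[s,t)$. Finally, let $T=1$ and let $x$ be continuous. Then every element of $\cS_n$ is integrable against $x$. Indeed, it is a finite sum of paths $b\,\mathbf 1_{[r,1]}$ with $b\in E$. A Riemann sum of such a path over $[s,t]$ vanishes if $r\geq t$. Otherwise it equals $b\,x_{r',t}$, where $r'$ is the first partition point in $[r,t]$, and $r'$ tends to $\max(r,s)$ as the mesh tends to zero.

\end{document}
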